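\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\title{Deligne--Mostow ball quotients as moduli spaces of Calabi--Yau manifolds}
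\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zheng and Zhong identified one Deligne--Mostow ball quotient with a period space of K3 surfaces. We prove such an identification for all $94$ Deligne--Mostow ball quotients of dimension at least two, arithmetic or not, with Calabi--Yau manifolds in place of K3 surfaces. No automorphism is imposed: the ball quotient is the normalization of a whole component of the moduli space of polarized Calabi--Yau varieties. For arbitrary rational weights we identify the two period maps using varieties with terminal quotient singularities.
\end{abstract}

\maketitle

\section{Introduction}

Weighted points on $\PP^1$ sometimes parametrize varieties with trivial canonical bundle, in such a way that the periods of these varieties are the hypergeometric integrals of Deligne and Mostow \cite{DM,Mo}. We recall three instances.

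\begin{examp}\label{ex:ZZ}
For the weights $(\frac13,\frac13,\frac13,\frac16,\dots,\frac16)$, Zheng and Zhong considered the K3 double planes branched along $X_0^3F_3(X_1,X_2)+F_6(X_1,X_2)=0$. Their main theorem \cite[Theorem 7.4]{ZZ} identifies the period map of these surfaces, taken with an automorphism of order $3$, with the Deligne--Mostow period map.
\end{examp}

\begin{examp}
Dolgachev and Kond\=o \cite{DK} conjectured that the arithmetic Deligne--Mostow quotients are moduli spaces of K3 surfaces with a cyclic group action. Moonen \cite{Moo} obtained many cases from quotients $(C\times D)/\mu_d$, where $C$ is the Deligne--Mostow curve and $D$ is a fixed curve. Only arithmetic quotients can arise from K3 surfaces in this manner.
\end{examp}

\begin{examp}
For $2d$ points of equal weight $1/d$, Sheng, Xu and Zuo \cite{SXZ} resolved cyclic covers of $\PP^{2d-3}$ branched along $2d$ hyperplanes. They obtained families of Calabi--Yau manifolds which contain all small deformations of their members, and which give ball quotients for $d=3,4,6$. Rohde \cite{Ro} and Yu--Zheng \cite{YZ} found further Calabi--Yau families related to arithmetic ball quotients.
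\end{examp}

Our goal is to extend the theorem of Zheng and Zhong to all weights. There are $94$ tuples of at least five weights satisfying the half-integrality condition ($\Sigma$INT). For each of them we construct simply connected projective Calabi--Yau manifolds $X_F$, indexed by the configurations $F$ of weighted points, with the following properties.
\begin{enumerate}
\item The moduli space $\calF_{DM}$ of configurations is an open subspace of the moduli space of polarized Calabi--Yau manifolds. The period map of $X_F$ is the Deligne--Mostow period map $\calF_{DM}\to\Gamma_{DM}\bs\BB_{DM}$ (Theorem \ref{thm:main}).
\item If canonical singularities are allowed, the component of the moduli space containing the $X_F$ has normalization $\Gamma_{DM}\bs\BB_{DM}$ (Theorem \ref{thm:global}).
\end{enumerate}
We also prove (1) for arbitrary rational weights, allowing $X_F$ to have terminal quotient singularities.

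The variety $X_F$ is birational to $(C\times Y)/\mu_d$, with $Y$ independent of $F$. Such twists appear in \cite{vG,Moo,ZZ}, and in the Borcea--Voisin construction and its generalizations \cite{CH,Ro}. The difficulty is to choose $Y$ so that the quotient has a smooth minimal model with no extra deformations. We do not fix $Y$ in advance. We take the cyclic cover one prime at a time, and enlarge $Y$ whenever a divisor obstructs the next step. The equations used for this are relative versions of the chain polynomials of Berglund and H\"ubsch \cite{BH}.

\begin{rmk}
The dimension of $X_F$ is large, and we have not tried to minimize it. We prove smoothness when the odd part of the common denominator of the weights is $1,3,5,7,9,15$ or $21$, which covers the $94$ tuples. We do not know whether smooth models exist for all rational weights.
\end{rmk}

\noindent\textbf{Structure of the paper}: In \S\ref{sec:DM} we recall Deligne--Mostow theory and fix the birational type of $X_F$. In \S\ref{sec:pairs} we introduce three operations on pairs and construct terminal models. In \S\ref{sec:smooth} we construct smooth models. In \S\ref{sec:hodge} we compare Hodge structures, and in \S\ref{sec:main} we prove the main results.

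\medskip
\noindent\textbf{Notation and Conventions:}\\
1. Varieties are defined over $\CC$, and $P=\PP^1$ has affine coordinate $t$.\\
2. $\mu_d=\langle\zeta_d\rangle$: the $d$-th roots of unity.\\
3. $\langle v_1,\dots,v_k\rangle$: the cone spanned by $v_1,\dots,v_k$. A ray is identified with its primitive vector.\\
4. A polarization is the numerical class of an ample line bundle.

\section{Deligne--Mostow Theory and Cyclic Covers}\label{sec:DM}

\subsection{Deligne--Mostow Theory}
Let $\alpha=(\alpha_1,\dots,\alpha_N)$, $N\ge4$, be rational numbers in $(0,1)$ with sum $2$ and least common denominator $d$. We assume $d\ge3$. This excludes only $(\frac12,\frac12,\frac12,\frac12)$, the case of elliptic curves.

Let $\lambda_1,\dots,\lambda_m$ be the distinct weights and $n_1,\dots,n_m$ their multiplicities. Let $\Sb$ be the space of tuples $F=(F_1,\dots,F_m)$ of nonzero binary forms of degrees $n_j$ which are \emph{stable}, that is, $\sum_j\lambda_j\ord_xF_j<1$ for all $x\in P$. Let $S\subset\Sb$ be the locus where $\prod F_j$ has simple zeros. With $G=\mathrm{GL}_2\times(\CC^\times)^m$ we put
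\[
\calF_{DM}=S/G\ \subset\ \calF^{s}_{DM}=\Sb/G .
\]

Write $f_j(t)=F_j(1,t)$. For $F\in S$, let $C_F$ be the smooth projective curve $y^d=\prod f_j^{d\lambda_j}$. Let $\chi$ be the character of $\mu_d$ on $dt/y$, and put $T_{C_F}=H^1(C_F,\QQ(\zeta_d))_\chi$. This space carries a Hermitian form. Fix a base point $o\in S$. We denote by $\BB_{DM}$ the ball of positive lines in $T_{C_o}\otimes\CC$, by $\Gamma_{DM}$ the projective monodromy group, and by $\Prd_{DM}\colon\calF_{DM}\to\Gamma_{DM}\bs\BB_{DM}$ the period map. If $\Gamma_{DM}$ is not discrete, the target is only a set.

\begin{thm}[\cite{DM,Mo,Th}]\label{thm:DM}\leavevmode
\begin{enumerate}
\item $T_{C_F}$ has Hodge numbers $h^{1,0}=1$ and $h^{0,1}=N-3$. The multivalued period map to $\BB_{DM}$ is a local isomorphism on slices transversal to the $G$-orbits in $S$. The completion of $\calF_{DM}$ for the induced metric is $\calF^s_{DM}$.
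\item Assume \textup{($\Sigma$INT)}: whenever $i\ne j$ and $\alpha_i+\alpha_j<1$, the number $(1-\alpha_i-\alpha_j)^{-1}$ lies in $\ZZ$, or in $\frac12\ZZ$ if $\alpha_i=\alpha_j$. Then $\Gamma_{DM}$ is a lattice, and $\Prd_{DM}$ extends to an isomorphism $\calF^s_{DM}\cong\Gamma_{DM}\bs\BB_{DM}$.
\item There are $94$ tuples with $N\ge5$ satisfying \textup{($\Sigma$INT)}. They are tabulated in the appendix of \cite{Th}, and have
\[
d\in\{3,4,5,6,8,9,10,12,14,15,18,20,24,30,42\}.
\]
\end{enumerate}
\end{thm}

\subsection{The Birational Type of $X_F$}
A \emph{block} is a tuple $\gamma=(\gamma_0,\dots,\gamma_k)$, $k\ge2$, of positive elements of $\frac1d\ZZ$ with sum $1$. We attach to it the hyperplane $A_\gamma=\{w_0+\dots+w_k=0\}\subset\PP^k$ and the multivalued top form
\begin{equation}\label{eq:block}
\eta_\gamma=\Res\ \frac{w_0^{\gamma_0}\cdots w_k^{\gamma_k}}{w_0+\dots+w_k}\,\dlog\frac{w_1}{w_0}\wedge\dots\wedge\dlog\frac{w_k}{w_0}.
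\end{equation}
This form has order $\gamma_l-1$ along $w_l=0$. We call $(\frac1d,\dots,\frac1d)$ the \emph{Fermat block}.

Let $A$ be a product of varieties $A_\gamma$, with product form $\eta_A$. On $Z_A=P\times\Sb\times A$ we have the multivalued top form relative to $\Sb$
\[
\eta=\prod_jf_j^{-\lambda_j}\,dt\wedge\eta_A .
\]
Its polar divisor consists of the divisors $F_j=0$ and $w_l=0$. It has simple normal crossings, and so does its restriction to each fiber over $S$. Let $Z_A^\circ$ be its complement, and let $\calX_A^\circ\to Z_A^\circ$ be the \'etale $\mu_d$-cover given by the $d$-th roots of the single-valued form $\eta^d$. The fiber of $\calX^\circ_A$ over $F\in S$ is birational to $(C_F\times Y)/\mu_d$, where $Y$ is a smooth projective equivariant model of the corresponding cover of $A$.

For the weights of Example \ref{ex:ZZ} and the single block $(\frac12,\frac13,\frac16)$, the variety $Y$ is the elliptic curve with $j=0$, and we recover the K3 surfaces of \cite[\S4]{ZZ}.

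From now on, \emph{$A$ contains at least three Fermat blocks}. In particular $Y$ and all fibers of $\calX_A^\circ\to\Sb$ are irreducible.

\section{Pairs and Their Modifications}\label{sec:pairs}

\subsection{Pairs}
Let $dF$ be the standard volume form on $\Sb$. The \emph{angle} of a divisorial valuation $v$ of a cover of $Z_A$ is its log discrepancy
\[
a(v)=1+\ord_v(\eta\wedge dF)>0.
\]
Thus $F_j=0$ has angle $1-\lambda_j$, and $w_l=0$ has angle $\gamma_l$.

\begin{defn}
Let $e$ divide $d$. A \emph{pair of level $e$} is a normal variety $Z$, projective over $P\times\Sb$, which contains $\calX_A^\circ/\mu_e$ as a dense open subset for some $A$, and on which every prime divisor has angle at most $1$. Its \emph{boundary} consists of the prime divisors of angle less than $1$. The \emph{size} of a valuation $v$ is the integer $|v|=e\,a(v)$.

The pair is \emph{toroidal} if it is covered by Zariski open sets with smooth maps to affine simplicial toric varieties, such that the boundary components are pulled back from toric divisors. We require these charts to remain smooth on each fiber over $S$. The pair is \emph{smooth} if the toric varieties can be taken smooth.
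\end{defn}

The variety $Z_A$ is a smooth pair of level $d$. We want to reach level $1$. There the boundary is empty, and $\eta$ generates the relative canonical sheaf.

In a chart, the size is an integral linear function on the lattice $\Lambda$ of the cone. We use two standard operations on toroidal pairs \cite{KKMS}.

\emph{Subdivision.} We may make the star subdivision at a primitive lattice point of angle at most $1$. This is the Proj of the algebra of ideals of the corresponding valuation. Hence it is projective, and it does not depend on the charts.

\emph{The $p$-cover.} For $p\mid e$, we may normalize $Z$ in $\calX_A^\circ/\mu_{e/p}$. Up to an \'etale cover, this replaces $\Lambda$ by $\{v\in\Lambda: p\text{ divides }|v|\}$ and leaves the linear function $a$ unchanged. For $p$ prime, a divisor is \emph{ramified} exactly when its size is prime to $p$. Its angle is then multiplied by $p$. So the result is a pair provided that all ramified divisors have angle at most $1/p$.

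\subsection{Adding a Block}
The third operation changes the angle of a divisor at the cost of raising the dimension. We call a pair an \emph{orbifold pair} if it is the coarse space of a smooth Deligne--Mumford stack which is a quotient by a torus, has no stabilizers in codimension one, and has simple normal crossing boundary. The fibers over $S$ should also be smooth with simple normal crossing boundary. Orbifold pairs are toroidal, as one sees by choosing semi-invariant coordinates along an orbit and applying Luna's fundamental lemma.

\begin{lem}\label{lem:block}
Let $Z$ be an orbifold pair of level $e$, and let $D$ be a disjoint union of boundary components of angle $\beta$. Let $s\ge1$, and let $\gamma$ be a block with entries in $\frac1e\ZZ$ and $\gamma_0=1-s\beta$. Let $x$ be the tautological section on the stack of $s$-th roots of $D$. Then the projective bundle
\begin{equation}\label{eq:bundle}
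xz_0+z_1+\dots+z_k=0
\end{equation}
over this root stack defines an orbifold pair of level $e$. Its boundary consists of the divisors $z_l=0$, of angle $\gamma_l$, and the pullbacks of the boundary components not in $D$, with their angles unchanged.
\end{lem}

\begin{proof}
Here $z_0$ is twisted by the inverse of the tautological bundle. The substitution $w=(xz_0,z_1,\dots,z_k)$ identifies the bundle over $Z-D$ with $(Z-D)\times A_\gamma$. The group $\mu_s$ along $x=0$ acts faithfully on the fibers, so there are no stabilizers in codimension one.

Where $z_0\ne0$, we solve \eqref{eq:bundle} for $x$. Where $z_0=0$, two of $z_1,\dots,z_k$ are nonzero; we normalize one and solve for the other. In both cases the listed divisors are coordinate hyperplanes.

By \eqref{eq:block}, $\eta_\gamma$ is $x^{\gamma_0}\prod z_l^{\gamma_l-1}$ times a generator of the relative canonical bundle. On the root stack, $\eta$ has order $s\beta-1=-\gamma_0$ along $x=0$. So the powers of $x$ cancel, and the angles are as stated.
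\end{proof}

To \emph{complement} $D$ means to apply the lemma with $s=1$ and $\gamma=(1-\beta,\frac1e,\dots,\frac1e)$. This is possible when $|D|\ge2$, and it takes smooth pairs to smooth pairs. It replaces $D$ by one divisor of size $e-|D|$ and some divisors of size $1$.

\begin{prop}\label{prop:terminal}
For every $\alpha$ there is a toroidal pair of level $1$ whose fibers over $S$ have terminal quotient singularities.
\end{prop}

\begin{proof}
Start from $Z_A$. Suppose that a boundary component has size $k\nmid d$. Apply Lemma \ref{lem:block} with $s=\lfloor d/k\rfloor$ and $\gamma=\frac1d(d-sk,1,\dots,1)$. The component is replaced by one of size $d-sk<k$ and some of size $1$. After finitely many steps all sizes divide $d$.

The $d$-cover is now ramified to order $l$ along each divisor of angle $1/l$, so it is a pair of level $1$. It has finitely many exceptional valuations of angle $1$, and they are toric in the charts. Subdivide at each of them in turn. The cones remain simplicial and become terminal.
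\end{proof}

\section{Smooth Models}\label{sec:smooth}
In this section we lower the level of a smooth pair one prime at a time. To \emph{separate} two boundary components means to blow up their intersection. The size of the exceptional divisor is the sum of their sizes.

\subsection{The Prime $2$}
\begin{lem}\label{lem:two}
A smooth pair of even level $e$ gives rise to a smooth pair of level $e/2$.
\end{lem}

\begin{proof}
Complement the components of angle greater than $\frac12$. Then separate any two components of odd size. The exceptional divisors have even size and angle at most $1$. The ramified components are now disjoint and have angle at most $\frac12$, so the $2$-cover is a smooth pair.
\end{proof}

\subsection{The Prime $3$}
\begin{lem}\label{lem:three}
A smooth pair of level $e\in\{3,9,15,21\}$ gives rise to a smooth pair of level $e/3$.
\end{lem}

\begin{proof}
Congruences are taken modulo $3$. Complement the components of size greater than $e/2$. Call a ramified component \emph{bad} if its size lies strictly between $e/3$ and $e/2$. There are none if $e=3$.

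\textbf{Step 1:} Remove the bad components.

Separate each bad component from every other ramified component of size at least $e/3$. The exceptional divisors have size strictly between $2e/3$ and $e$. Complement them. The new components have size less than $e/3$.

To each bad component, of size $k$, apply Lemma \ref{lem:block} with $s=2$ and
\[
\gamma=\tfrac1e(e-2k,\ j,\ 2k-j),\qquad j\in\{1,2\},\quad j\equiv2k.
\]
Now all ramified components have size at most $e/3$. Over each former bad component there are two loci of transversal type $A_1$, namely $x=z_0=0$ and $z_2=z_1=0$. There are no other singularities. These loci are pairwise disjoint, and the ramified components meeting them have size less than $e/3$.

Thus a singular cone is the product of a smooth cone and a cone $\langle q,r\rangle$ whose lattice has basis $r$ and $h=\frac12(q+r)$. Here $q$ is unramified, $r$ is ramified, $|h|\equiv-|r|$, and $|h|$ equals $e-k$ or $k$. If $u$ is a ramified ray of this cone with $|u|\equiv|h|$, then
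\begin{equation}\label{eq:ineq}
|h|+2|u|\le e .
\end{equation}
Indeed, the possible values of $|h|$, each with the largest possible $|u|$, are
\[
e=9:\ (4,1),(5,2);\qquad e=15:\ (7,4),(8,2);\qquad e=21:\ (8,5),(10,4),(11,5),(13,4).
\]

\textbf{Step 2:} Separate the ramified components.

First subdivide at all points $h+u$ with $u\ne r$ and $|u|\equiv|r|$, and at all points $h+u+u'$ with $u\ne u'$ and $|u|\equiv|u'|\equiv|h|$. Here $u,u'$ are rays of a singular cone. The new rays are unramified. They have size at most $e$, by $|h|<2e/3$ and \eqref{eq:ineq}. A cone in which the new ray replaces $q$ or $r$ is smooth. A cone in which it replaces $u$ or $u'$ is singular of the same form as before. Afterwards a singular cone has at most one ramified ray $u$ besides $r$, and $|u|\equiv-|r|$.

Next subdivide at the sum of any two adjacent ramified rays with opposite residues. Then subdivide at the sum of any three ramified rays spanning a cone. Again the new rays are unramified, of size at most $e$. Every cone is now of one of the following types.
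\begin{enumerate}
\item It is smooth with at most two ramified rays, and these have equal residues.
\item Its lattice is generated by its rays and $\frac12(q+r)$, and only $r$ is ramified.
\item Its lattice is generated by its rays and $\frac12(q+(r+u)+u)$, and only $u$ is ramified.
\end{enumerate}

\textbf{Step 3:} Take the $3$-cover.

A cone of type (1) with two ramified rays $u,u'$ acquires an $A_2$ singularity, which is resolved by $2u+u'$ and $u+2u'$. The other cones of type (1) stay smooth. Types (2) and (3) give the singularities $\frac12(1,1)$ and $\frac12(1,1,1)$, which are resolved by $h+r$ and $h+2u$ respectively. All these points have angle at most $1$, the last one by \eqref{eq:ineq}.
\end{proof}

\subsection{The Primes $5$ and $7$}
\begin{lem}\label{lem:five}
A smooth pair $Z$ of level $p\in\{5,7\}$ gives rise to a smooth pair of level $1$.
\end{lem}

\begin{proof}
\textbf{Step 1:} Reduce to at most two components of size greater than $1$.

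Complement the components of size greater than $p/2$. Separate the components of size $2$ from each other, and complement the exceptional divisors. If $p=7$, then do the same for the components of size $3$; this creates only components of size $1$. Finally complement the union of the components of size $2$ and, if $p=7$, the union of those of size $3$.

Apart from components of size $1$, the boundary now consists of a smooth divisor $D$ of size $p-2$ and, if $p=7$, a smooth divisor $D'$ of size $4$. These may be empty. Let $g,g'$ be their defining sections.

\textbf{Step 2:} Remove $D$ and $D'$ with a single block.

Let $Z'$ be the following hypersurface in a weighted projective bundle over $Z$:
\begin{align*}
p=5:&\quad gx^2+xz+z'+z''=0, & \deg(x,z,z',z'')&=(1,1,2,2),\\
p=7:&\quad gx^3+xz+g'x'^2+x'z'=0, & \deg(x,z,x',z')&=(2,4,3,3).
\end{align*}
We twist the variables so that the four monomials are sections of one line bundle. For $p=7$, twist both $x$ and $x'$ by $\calO(D'-D)$; for $p=5$, leave $x$ untwisted. The other twists are then determined.

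The four monomials define an isogeny $(\CC^\times)^4\to(\CC^\times)^4$. Its kernel is $\mu_2$ or $\mu_6$, and lies in the weighted $\CC^\times$. Hence they identify $Z'$ birationally with $Z\times A_\gamma$, where we take $\gamma=\frac15(2,1,1,1)$ or $\frac17(2,1,3,1)$. By \eqref{eq:block}, the form $\eta_\gamma$ is a relative canonical generator times
\[
g^{2/5}(zz'z'')^{-4/5}\qquad\text{or}\qquad g^{2/7}g'^{3/7}(zz')^{-6/7}.
\]
The powers of $g,g'$ cancel the poles of $\eta$ along $D,D'$.

On the torsor trivializing $\calO(D)$ and $\calO(D')$, the functions $g,g'$ and local equations of the other boundary components are part of a coordinate system. If $x\ne0$ or $x'\ne0$, we solve the equation for $g$ or $g'$. Otherwise we solve for $x$ if $z\ne0$. In the remaining case $z'\ne0$, and we solve for $x'$ if $p=7$ and for $z'$ if $p=5$. Thus $Z'$ is an orbifold pair, and all its boundary components have size $1$.

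Stabilizers occur only where $x=z=0$ or, for $p=7$, where $x'=z'=0$. There the two vanishing variables are local coordinates, and they are the only ones moved by the stabilizer.

Let $u_1,\dots,u_k$ be the boundary components other than $z=0$ and $z'=0$. Every cone of $Z'$ is then a face of
\[
\tau\times\langle z',u_1,\dots,u_k\rangle,\qquad\tau=\langle x,z\rangle,\quad|x|=p,\quad|z|=1,
\]
or of such a cone with primed and unprimed letters exchanged. The second factor is smooth.

\textbf{Step 3:} Resolve the $p$-cover.

Choose lattice coordinates $(i,b)$ on $\tau$ with $z=(0,1)$ and $i\ge0$. The size on $\tau$ is $\kappa i+b$ for some $\kappa\in\ZZ$. Let $b',c_1,\dots,c_k$ be the coordinates on the second factor. The points of angle $1$ form the lattice polytope
\[
\Pi_\tau=\{\kappa i+b+b'+c_1+\dots+c_k=p\}.
\]
We construct heights on the lattice points of all the $\Pi_\tau$ which agree on the common facet $i=0$ and induce unimodular triangulations.

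We use the following remark. Consider a \emph{prism}, by which we mean the convex hull of parallel lattice segments lying over the vertices of a unimodular simplex. Generic heights which are strictly convex on each segment triangulate it unimodularly. Indeed, a maximal simplex consists of two consecutive points of one segment and one point of each other segment.

Suppose first that $k=1$. Let $\phi$ be a generic strictly convex function with $\phi(0)=0$. Take the heights
\[
\phi(i)+\epsilon\,(b^2+b'^2+c_1^2),\qquad0<\epsilon\ll1,
\]
and add a still smaller generic perturbation, common on $i=0$. The resulting triangulation refines the subdivision defined by $\phi(i)$. The latter is pulled back from the lattice triangle $\{(i,b)\in\tau:\kappa i+b\le p\}$. Each integral level $i$ of this triangle contains a lattice point. Each two-dimensional cell in it is of one of two kinds.

If the cell has no two lattice points on the same level, then it has only three lattice points, since $\phi$ is generic and convex. It is therefore a unimodular triangle, and its preimage is a prism.

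Otherwise its supporting function depends only on $i$, and the cell is the convex hull of the lattice points on two consecutive levels. Its preimage is the convex hull of two dilated standard triangles in the coordinates $(b,b',c_1)$; one of them may be a point. The quadratic form cuts each into unit triangles with sides in three fixed directions. Any two of these directions form a lattice basis. A tetrahedron is spanned by a unit triangle and a point, or by two non-parallel unit sides, on consecutive levels. So it is unimodular.

To pass from $k$ to $k+1$, pull back the heights along $(c_k,c_{k+1})\mapsto c_k+c_{k+1}$. The cells are prisms, so a small generic strictly convex perturbation finishes the construction.

Subtract a linear function on each cone, so that the heights vanish at the vertices of $\Pi_\tau$. A smooth face containing the auxiliary ray $x$ gives a pyramid whose only lattice point off the base is the apex $x$. There the resulting convex function does not involve $x$. The monomial ideals defined by a multiple of these functions therefore glue on the $p$-cover of $Z'$. Their normalized blowup is projective and smooth, and all its exceptional divisors have angle $1$.
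\end{proof}

Applying Lemmas \ref{lem:two}, \ref{lem:three} and \ref{lem:five} to $Z_A$, in this order, we obtain:

\begin{prop}\label{prop:smooth}
If the odd part of $d$ is $1,3,5,7,9,15$ or $21$, then there is a smooth pair of level $1$.
\end{prop}

Let $\calX\to P\times\Sb$ be the pair of Proposition \ref{prop:smooth} when it applies, and that of Proposition \ref{prop:terminal} otherwise. Let $\pi_F\colon X_F\to P$ be its fiber over $F\in\Sb$, and let $n$ be the dimension of $X_F$ for $F\in S$. The charts show that the family over $S$ is locally analytically trivial on $\calX$.

\section{Hodge Structures of $X_F$}\label{sec:hodge}
In this section $F\in S$. Since $X_F$ has quotient singularities, its cohomology is pure, with $H^{p,q}=H^q(X_F,\Omega^{[p]})$ \cite{St}.

\subsection{Hodge Numbers}
We need two facts about the $\mu_d$-cover of a single factor $A_\gamma$.

(a) Over the complement of the boundary, the $\chi$-parts of $H_c^*$ and $H^*$ agree, because the monodromy around every boundary component is nontrivial. This complement is affine with Euler number $\pm1$. So the $\chi$-part is a line in the middle degree. It is spanned by $\eta_\gamma$, which is holomorphic on any smooth projective model because all angles are positive.

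(b) For the Fermat block, the cover is a quotient of the Fermat hypersurface of degree $d$ in $\PP^{d-1}$. Its only holomorphic forms are therefore the constants and the multiples of $\eta_\gamma$.

\begin{prop}\label{prop:hodge}
The variety $X_F$ is simply connected, $h^{p,0}(X_F)=0$ for $0<p<n$, and $h^{n-1,1}(X_F)=N-3$.
\end{prop}

\begin{proof}
Let $\overline X$ be the normalization of $P\times A$ in $X_F$. It is the quotient of the product of the $\mu_d$-covers of the factors by the kernel of the multiplication $\prod\mu_d\to\mu_d$. A holomorphic form on a resolution is thus a sum of products of forms on the factors, all with the same character. By (b), this character is trivial or $\chi$. The trivial character gives only constants. By (a), $\chi$ gives only forms of degree $n$.

Next we use the stringy $E$-function. Let $V$ be a smooth projective model of $X_F$ on which $\operatorname{div}(\eta)=\sum(a_i-1)D_i$ has simple normal crossings. Let $E$ be the Hodge--Deligne polynomial in variables $u,v$, and let $D_I^\circ$ be the strata. By \cite{Ba}, the function
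\[
E_{st}=\sum_IE(D_I^\circ)\prod_{i\in I}\frac{uv-1}{(uv)^{a_i}-1}
\]
does not depend on $V$. Grade $\QQ(uv)[u^{\pm1}]$ by $\deg u=1$ and $\deg v=-1$. Then $E(W)$ has degree at most $\dim W$. Its part of degree $\dim W$ counts the holomorphic top forms on a smooth projective model of $W$.

The singularities of $X_F$ are toroidal and have codimension at least $3$. Hence $E_{st}$ and $E(X_F)$ agree in degrees at least $n-2$.

A toroidal resolution of $\overline X$ also expresses $E_{st}$ as a $\QQ(uv)$-combination of the $E$-polynomials of the strata of $\overline X$. The open stratum has coefficient $1$. Decompose these polynomials by the characters of $\mu_d$, and apply the K\"unneth formula. For a character other than $\chi$, each of three Fermat factors contributes a degree less than the dimension of that factor, by (b). So the total degree is at most $n-3$. The faithful character $\chi$ occurs only on the open stratum, because the other strata have nontrivial inertia. By (a) and Theorem \ref{thm:DM}(1), it contributes
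\[
(-1)^n\bigl(u^n+(N-3)u^{n-1}v\bigr).
\]
Hence $h^{n-1,1}(X_F)=N-3$.

Finally, $X_F$ is birational to $Q=(V_1\times V_2)/\mu_d$. Here $V_1$ and $V_2$ are smooth projective equivariant models of the covers of one Fermat factor and of the product of all other factors. Both covers are totally ramified along a divisor, so $\mu_d$ has a fixed point on $V_1\times V_2$. It follows that $\pi_1(V_1)\times\pi_1(V_2)\to\pi_1(Q)$ is surjective, and that $\pi_1(V_i)\to\pi_1(Q)$ factors through $\pi_1(V_i/\mu_d)$. The last group is trivial, since $V_i/\mu_d$ is a normal projective rational variety. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Ko}, so $\pi_1(X_F)=\pi_1(Q)=1$.
\end{proof}

\subsection{Identification between Hermitian Forms}
We equip $H^n(X_F,\CC)$ with the Hermitian form $(\sqrt{-1})^{n^2}\int x\wedge\overline y$.

\begin{prop}\label{prop:theta}
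There is an injective morphism of local systems on $S$,
\[
\theta\colon T_{C_F}\longrightarrow H^n(X_F,\QQ(\zeta_d)),
\]
which maps $T^{1,0}_{C_F}$ onto $H^{n,0}(X_F)$ and $T^{0,1}_{C_F}$ onto $H^{n-1,1}(X_F)$. It preserves the Hermitian forms up to a positive constant.
\end{prop}

\begin{proof}
By (a), $\eta_A$ spans the image in $H^{n-1}(Y,\CC)$ of the $\chi$-part of the compactly supported cohomology of the open stratum. So a nonzero multiple $\xi$ of $\eta_A$ is defined over $\QQ(\zeta_d)$.

Let $\theta(x)$ be the pushforward of $x\otimes\xi$ along the graph of $C_F\times Y\dashrightarrow X_F$. This defines a morphism of local systems over a dense Zariski open subset of $S$, and hence over $S$. It shifts Hodge types by $(n-1,0)$, and it is nonzero on $T^{1,0}_{C_F}$.

The pullback of the Hermitian form by $\theta$ is flat, and it makes $T^{1,0}_{C_F}$ orthogonal to $T^{0,1}_{C_F}$ for every $F$. It therefore differs from the Deligne--Mostow form by a flat endomorphism which has every $T^{1,0}_{C_F}$ as an eigenline. These lines fill an open subset of $\BB_{DM}$, so the endomorphism is a scalar. Evaluating on $T^{1,0}_{C_F}$ shows that the scalar is positive. In particular $\theta$ is injective, and Proposition \ref{prop:hodge} determines its image.
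\end{proof}

Thus $H^{n,0}\oplus H^{n-1,1}$ is a flat subspace of signature $(1,N-3)$. Let $\BB_X$ be its ball of positive lines at $o$, and let $\Gamma_X$ be its projective monodromy group.

\begin{rmk}
The Fermat blocks were used here only to determine the image of $\theta$. For the K3 surfaces of Example \ref{ex:ZZ} the same proof applies, and the image is the $7$-dimensional eigenspace containing $H^{2,0}$. This is the identification of Hermitian local systems in \cite[\S\S6--7]{ZZ}.
\end{rmk}

\section{Main Theorem}\label{sec:main}

\subsection{The Moduli Map}
Polarized varieties with canonical singularities and trivial canonical sheaf form a separated Deligne--Mumford stack, locally of finite type; see \cite[Chapter 8]{Vi} and \cite{Ka}. Let $\calM$ be its coarse moduli space.

Choose a line bundle $H$ on $\calX$ which is very ample over $\Sb$. Let $\delta$ be the $H$-degree of a general fiber of $\calX\to P\times\Sb$. We polarize $X_F$ by
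\[
L_F=H+\delta\,\pi_F^*\calO(1).
\]

\begin{lem}\label{lem:iso}
For $F,F'\in S$, we have $(X_F,L_F)\cong(X_{F'},L_{F'})$ if and only if $F'\in G\cdot F$.
\end{lem}

\begin{proof}
The group $G$ acts on $Z_A$ and scales $\eta^d$ by a character. A connected finite cover of $G$ therefore acts at every stage of the construction. Indeed, the bundles are built from boundary divisors, the blowups are defined by exceptional valuations of angle at most $1$, and a connected group fixes each member of these finite sets. It also preserves numerical classes. This proves one implication.

Conversely, two general points of a general fiber of $\pi_F$ lie on an irreducible curve of $L_F$-degree at most $\delta$. Every curve dominating $P$ has larger degree. So $(X_F,L_F)$ determines $\pi_F$ up to an automorphism of $P$. It also determines the holomorphic volume form up to a scalar. The pushforward of the associated measure to $P$ is a constant multiple of
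\begin{equation}\label{eq:measure}
\prod_j|f_j(t)|^{-2\lambda_j}\,|dt|^2 .
\end{equation}
This measure determines the points and their weights.
\end{proof}

\subsection{Main Result}
\begin{thm}\label{thm:main}
Let $\alpha$ be any tuple of rational weights as in \S\ref{sec:DM}.
\begin{enumerate}
\item For $F\in S$, the variety $X_F$ is projective and simply connected, has trivial canonical sheaf, and has $H^i(X_F,\calO)=0$ for $0<i<n$. It has at worst terminal quotient singularities. It is smooth if the odd part of $d$ is $1,3,5,7,9,15$ or $21$, and in particular whenever $N\ge5$ and \textup{($\Sigma$INT)} holds.
\item Every small deformation of $X_F$ is some $X_{F'}$. The map $F\mapsto(X_F,L_F)$ induces an isomorphism $p_{\calF}$ from $\calF_{DM}$ onto an open subspace $\calF_X\subset\calM$.
\item The map $\theta$ identifies $\BB_{DM}$ with $\BB_X$ and $\Gamma_{DM}$ with $\Gamma_X$. If $\Prd_X$ denotes the period map of $H^{n,0}$, the following diagram commutes:
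\[
\begin{tikzcd}
\calF_{DM}\arrow{r}{\Prd_{DM}}\arrow{d}{\cong}[swap]{p_{\calF}} & \Gamma_{DM}\bs\BB_{DM}\arrow{d}{\theta}[swap]{\cong}\\
\calF_X\arrow{r}{\Prd_X} & \Gamma_X\bs\BB_X .
\end{tikzcd}
\]
Under \textup{($\Sigma$INT)} both horizontal maps are open embeddings.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{prop:terminal}, \ref{prop:smooth}, \ref{prop:hodge} and Theorem \ref{thm:DM}(3).

Quotient singularities which are smooth in codimension two are rigid, by the local cohomology argument of Schlessinger \cite{Sc}. So the Kuranishi space of $X_F$ has tangent space
\[
H^1(X_F,\Theta)\cong H^1(X_F,\Omega^{[n-1]}),
\]
where $\Theta$ is the tangent sheaf. It has dimension $N-3$ by Proposition \ref{prop:hodge}.

Take a slice through $F$ transversal to its $G$-orbit. It is smooth of dimension $N-3$. By Proposition \ref{prop:theta} and Theorem \ref{thm:DM}(1), the period map of $H^{n,0}$ is an immersion on this slice. Its differential factors through the Kodaira--Spencer map, which is therefore bijective. Hence the slice is the Kuranishi space.

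The polarization extends over the slice. So near $(X_F,L_F)$ the space $\calM$ is the quotient of the slice by a finite group. Thus $p_{\calF}$ is open and its image is normal. It is injective by Lemma \ref{lem:iso}, hence an open embedding. This proves (2).

Part (3) follows from Proposition \ref{prop:theta} and Theorem \ref{thm:DM}(2).
\end{proof}

\subsection{Extension to the Whole Ball Quotient}
\begin{thm}\label{thm:global}
Suppose that the odd part of $d$ is $1,3,5,7,9,15$ or $21$. Then $X_F$ has canonical singularities and trivial canonical sheaf for every $F\in\Sb$. The induced map $\calF^s_{DM}\to\calM$ is the normalization of an irreducible component of $\calM$.

In particular, each of the $94$ quotients $\Gamma_{DM}\bs\BB_{DM}$ of Theorem \ref{thm:DM}\textup{(3)} is the normalization of an irreducible component of $\calM$ whose general member is a Calabi--Yau manifold.
\end{thm}

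\begin{proof}
Here $\calX$ is smooth. For a subvariety $W\subset\calX$, the valuation $v_W$ given by the order of vanishing along $W$ has angle $\operatorname{codim}W$. Let $\sum E_i$ be a simple normal crossing divisor which contains the boundary of $Z_A$ near the generic point of the center of $v_W$. The usual estimate for log discrepancies gives
\begin{equation}\label{eq:codim}
\operatorname{codim}W\ \ge\ \sum_ia(E_i)\,v_W(E_i).
\end{equation}

Let $W$ be a component of the fiber of $\calX$ over a point $(x,F)$ of $B=P\times\Sb$. Choose local coordinates on $B$ which include those $F_j$ that vanish there. By \eqref{eq:codim} and stability,
\[
\operatorname{codim}W\ \ge\ \dim B-\sum_{F_j(x)=0}\lambda_j\ >\ \dim B-1 .
\]
So $\calX\to B$ is equidimensional, hence flat. Consequently $X_F$ is a local complete intersection, flat over $P$, and $\eta$ generates its dualizing sheaf.

Now let $W$ be a component of $X_F$. It dominates $P$ and has codimension $\dim\Sb$. Apply \eqref{eq:codim} to local coordinates of $\Sb$ at $F$ together with the divisors $w_l=0$. It shows that $v_W$ vanishes on the latter divisors, so $W$ meets $\calX_A^\circ$. Thus $X_F$ is irreducible and generically reduced, hence integral.

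By stability, the measure \eqref{eq:measure} has finite mass. So $\eta$ is square integrable, and it is holomorphic on a resolution of $X_F$. Since $\eta$ generates the dualizing sheaf, the conductor of $X_F$ is trivial and its discrepancies are nonnegative. Hence $X_F$ is normal with canonical singularities.

We obtain a morphism $\Sb\to\calM$. The proof of Lemma \ref{lem:iso} shows that it is $G$-invariant and that $(X_F,L_F)$ determines \eqref{eq:measure} up to scaling and automorphisms of $P$. Only finitely many orbits give the same measure, so $\calF^s_{DM}\to\calM$ is quasi-finite.

To prove properness, consider a punctured curve germ in $\calF_{DM}$ whose image has a limit in $\calM$. After a finite base change, it gives a degeneration of Calabi--Yau manifolds to a Calabi--Yau variety with canonical singularities. By Wang's theorem \cite{Wa}, such a limit lies at finite Weil--Petersson distance. The Weil--Petersson form is the curvature of $H^{n,0}$, so by Proposition \ref{prop:theta} it gives the metric induced from $\BB_{DM}$. By Theorem \ref{thm:DM}(1), the germ has a limit in $\calF^s_{DM}$.

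Hence $\calF^s_{DM}\to\calM$ is finite. Its source is normal and irreducible, and it is an open embedding on $\calF_{DM}$ by Theorem \ref{thm:main}. It is therefore the normalization of a component. The last assertion follows from Theorem \ref{thm:DM}(2) and (3).
\end{proof}

\end{document}
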